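\documentclass[aps,pra,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{Stirring an interacting Bose-Einstein condensate backwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid stirrer turning counter-clockwise at a constant rate, assisted by a slowly changing axially symmetric potential, can bring a condensate to a clockwise vortex of any prescribed charge. This is proved for the two-dimensional Gross-Pitaevskii equation, for every strength of repulsion and every stirring frequency below the trap frequency. While it is stirred the condensate follows energetically stable states, and the infidelity is at most of the order of the inverse square of the stirring time.
\end{abstract}
\maketitle

Tea in a cup follows the spoon, and patient stirring seems to leave no room for any other outcome. Can a fluid that is stirred at a steady rate, and stays close to a stable equilibrium throughout, end up circulating against the spoon? We show that a Bose-Einstein condensate (BEC) can, and that the repulsion between the atoms makes this possible.

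Counter-rotation of a stirred BEC was found by Damski, Sacha and Zakrzewski \cite{dsz}. In their simulations two spiral sweeps of a laser beam take non-interacting atoms to angular momentum $L_z=-1$. The scheme passes narrow avoided crossings diabatically, so it cannot be run arbitrarily slowly. Interactions spoil it. At coupling $g=100$ the result is a vortex-antivortex pair with $\langle L_z\rangle=-0.42$, and the antivortex appears only at stirring frequencies below about $0.125$ of the trap frequency.

Later experiments produced persistent currents with a rotating weak link \cite{wright} and winding numbers up to 11 with a spiralling beam \cite{wilson}. In both, the atoms circulate in the sense of the stirrer. Two beams dragged through a BEC at a suitable speed create and pin a pair of opposite vortices \cite{samson}, and a vortex can be transferred between two adjacent rings \cite{bland}. Adiabatic vortex pumps use the Berry phase of the atomic spin \cite{pump}. On the rigorous side, quasi-adiabatic permutation of levels has been established for the linear equation in one dimension \cite{duca}. Control theorems for the nonlinear equation \cite{nersesyan} do not require the drive to be slow or to turn one way. We know of no earlier scheme in which slow, one-directional stirring gives a pure counter-rotating vortex in an interacting BEC.

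In harmonic trap units, and in the frame that rotates with the stirrer at frequency $\Omega$, the Gross-Pitaevskii equation is
\be\label{gp}
i\partial_t\psi=(H+g|\psi|^2)\psi,\qquad
H=-\tfrac12\nabla^2+\tfrac12r^2-\Omega L_z+V .
\ee
We write $\langle f_1,f_2\rangle={\rm Re}\int\bar f_1f_2$ and work in the energy space $\Sigma$, with $\|\psi\|^2=\int[|\nabla\psi|^2+(1+r^2)|\psi|^2]$. Stationary states are normalized critical points $\phi$ of
\be\label{K}
K(\psi)=\langle\psi,(H-\mu)\psi\rangle+\frac g2\int|\psi|^4 .
\ee
We call $\phi$ \emph{stable} if the second variation
\be\label{Q}
Q(w)=\langle w,(H-\mu+g|\phi|^2)w\rangle+2g\int({\rm Re}\,\bar\phi w)^2
\ee
is positive for all $w$ except real multiples of $i\phi$. For $0<\Omega<1$, $Q$ is a compact perturbation of a coercive form. Stability then gives $Q(w)+\langle i\phi,w\rangle^2\ge c\|w\|^2$ with $c>0$, uniformly along any continuous path of stable states. Our result is the following.

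{\it Let $g>0$, $0<\Omega<1$ and an integer $m\ge1$ be given. There is a smooth family of rapidly decaying potentials
\be\label{V}
V_s=P_s(r)+\lambda(s)S(x,y),\qquad 0\le s\le1,
\ee
with a smooth family of stable states $\phi_s$, such that $\phi_0$ is radial and positive, and $\phi_1$ is a radial function times $e^{-im\theta}$. The envelope $\lambda$ rises once from $0$ to $1$, stays there, and falls once to $0$.

Start in the ground state of the bare trap, switch on $P_0$ linearly during a time $T$, and then let $s$ run uniformly from $0$ to $1$ during a time $T$. For all large $T$, throughout the second step $\psi$ is within $C/T$ of $\phi_s$ in $\Sigma$, up to a phase. At the end, and at all later times if $P_1$ is left on,
\be\label{main}
\Big|\int\bar\phi_1\psi\Big|^2\ge1-\frac{C}{T^2},\qquad
\big|\langle L_z\rangle+m\big|\le\frac{C}{T^2}.
\ee
If instead $P_1$ is switched off linearly during a time $T'$, the centered vortex of charge $-m$ of the bare trap is obtained with an error at most $C/T'+o(1)$ as $T\to\infty$.

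The same holds with $\lambda S$ replaced by $-\sum_jU_j(s)\exp(-|\vec r-\vec R_j|^2/2\sigma^2)$. These are finitely many attractive beams of any prescribed width $\sigma$, at rest in the rotating frame, with intensities $U_j\ge0$ that vanish at $s=0,1$.}

The potential $P_s$ exerts no torque. All the angular momentum therefore comes from an object that turns counter-clockwise at the constant rate $\Omega$.

Consider first non-interacting atoms. For $g=0$ every local minimum of the energy at fixed norm is a ground state of $H$. Comparing its energy with that of its complex conjugate gives $\langle L_z\rangle\ge0$. Counter-rotation through local minima is thus impossible without interactions. The same comparison applies to global minima when $g>0$, so we need metastable states.

The mechanism resembles an idler gear. A ring-shaped condensate first acquires $m$ quanta of circulation in the ordinary sense. It is then deformed so that almost all of its phase winding lies along one straight side. The atoms are handed over to a mirror-image ring which shares that side. A current that runs upwards along the common side goes counter-clockwise around the left ring and clockwise around the right one. The main task is to show that stability survives the handover, even when one ring is almost empty.

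We first realize this path for an auxiliary functional with a weight $\rho\ge0$,
\be\label{F}
{\cal F}(u)=\int\Big[\rho\Big(\tfrac12|D_\omega u|^2+W|u|^2\Big)+\frac g2\rho^2|u|^4\Big],
\qquad D_\omega=\nabla-i\omega(-y,x).
\ee
The weight, the real function $W$ and the number $\omega\ge0$ are ours to choose. The link with Eq.~(\ref{K}) is the familiar factorization $\psi=\eta u$ \cite{lm}. For smooth positive $\eta$, integration by parts gives
\be\label{fact}
\int|D_\omega(\eta u)|^2=\int\Big[\eta^2|D_\omega u|^2-\frac{\nabla^2\eta}{\eta}|\eta u|^2\Big].
\ee
We shall find a path of critical points $u$ of $\cal F$, with $\int\rho|u|^2=1$, whose second variation (again called $Q$) obeys
\be\label{coer}
Q(w)+\langle i\rho u,w\rangle^2\ge c\int\rho\,(|\nabla w|^2+|w|^2)
\ee
with one $c>0$ for the whole path.

The weights live on thin collars, since narrow rings favor stable permanent currents \cite{rings}. Take a smooth simple closed curve with counter-clockwise arc length $\xi$ and curvature $\kappa$, and let $n$ be the inward distance from it. Let the phase $\chi(\xi)$ have $\chi'>0$ and total increment $2\pi m$. On the collar $0<n<h$ put
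\be\label{collar}
\rho=\frac kZ,\qquad k=\frac{1-\kappa n}{\chi'(\xi)},
\ee
where $Z=O(h)$ normalizes $\int\rho$ to one, and put $\rho=0$ elsewhere. Then $|\nabla\chi|=1/k$, $\nabla\cdot(\rho\nabla\chi)=0$, and $\nabla\chi$ is tangent to both edges of the collar.

Fix a smooth deformation of the curve and of the phase, starting from the unit circle with $\chi=m\theta$. It ends at a convex curve in the half-plane $x\le0$ that meets the $y$ axis in a segment $I$. In this final position $\chi$ increases by only $1/4$ along the part of the curve outside $I$. Along the deformation, $k$ is bounded above and below independently of small $h$. The width $h$ will be chosen small and then kept fixed.

The path begins on the circular collar, which we charge through level crossings of the Little-Parks type \cite{lp}. Let $e_j$ be the minimum of $\int\rho\,(f'^2+j^2f^2/r^2)$ over radial $f$ with $\int\rho f^2=1$, and let $f_j>0$ be the minimizer. Then $j^2\le e_j\le j^2/(1-h)^2$, $f_0=1$, and $f_j\to1$ uniformly as $h\to0$. The form $\frac12\int\rho\,(|D_\omega u|^2-\omega^2r^2|u|^2)$ has, at angular momentum $j$, the lowest level $e_j/2-\omega j$, with eigenfunction $u_j=f_je^{ij\theta}$.

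For $0\le\omega\le m$ the levels with $j<0$ or $j>2m$ lie above the level $j=0$. For the remaining ones, consecutive levels cross at $\omega_j=(e_{j+1}-e_j)/2=j+\frac12+O(h)$. Hence, for small $h$, the ground state passes through $u_0,u_1,\dots,u_m$ as $\omega$ grows from $0$ to $m$. It is simple except at $\omega_0,\dots,\omega_{m-1}$, where it is exactly twofold degenerate. We follow it, pausing at each $\omega_j$ to take
\be
u=\cos\beta\;u_j+\sin\beta\;u_{j+1},\qquad 0\le\beta\le\pi/2 .
\ee
With $E$ the ground level, choose $W=-\omega^2r^2/2-E-g\rho|u|^2$. Then $u$ is a critical point of $\cal F$, and
\be
Q(w)=\int\rho\,\Big[\tfrac12|D_\omega w|^2-\Big(\tfrac12\omega^2r^2+E\Big)|w|^2\Big]+2g\int\rho^2({\rm Re}\,\bar uw)^2 .
\ee
Both terms are non-negative. If $Q(w)=0$, then $w$ lies in the ground eigenspace and ${\rm Re}\,\bar uw=0$. At a simple level this means that $w$ is a real multiple of $iu$. At a crossing, write $w=z_0u_j+z_1u_{j+1}$. The functions $f_j^2$ and $f_{j+1}^2$ are linearly independent, because $f_j$ and $f_{j+1}$ cannot solve the same radial equation. The zeroth and first angular harmonics of ${\rm Re}\,\bar uw=0$ then give
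\be
\cos\beta\,{\rm Re}\,z_0=\sin\beta\,{\rm Re}\,z_1=0,\qquad
z_1\cos\beta+\bar z_0\sin\beta=0 .
\ee
Again $w$ is a real multiple of $iu$, also at $\beta=0$ and $\beta=\pi/2$. Compactness yields (\ref{coer}) on this part of the path.

From now on $u=fe^{i\chi}$ has no zeros on the collar. Set $\varrho=\rho f^2$ and $\vec v=\nabla\chi-\omega(-y,x)$. Suppose that $\nabla\cdot(\varrho\vec v)=0$ and that the normal components of $\vec v$ and $\nabla f$ vanish on the edges. Then $u$ is a critical point for
\be\label{W}
W=\frac{\nabla\cdot(\rho\nabla f)}{2\rho f}-\frac{v^2}2-g\varrho .
\ee
For $w=u(a+ib)$ with real $a$ and $b$, substitution gives
\[
Q=\int\Big\{\varrho\Big[\tfrac12|\nabla a|^2+\tfrac12|\nabla b|^2+\vec v\cdot(a\nabla b-b\nabla a)\Big]+2g\varrho^2a^2\Big\}.
\]
Since $\int\varrho\,\vec v\cdot\nabla(ab)=0$, we may complete the square:
\be\label{sub}
Q=\int\varrho\,\Big[\tfrac12|\nabla a|^2+\tfrac12|\nabla b+2a\vec v|^2+2(g\varrho-v^2)a^2\Big].
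\ee

We now make three changes in turn. First $f_m$ is interpolated linearly to $1$, keeping the normalization. Then $\omega$ is lowered from $m$ to $0$. Finally, at $\omega=0$ and $f=1$, the curve and the phase undergo the deformation fixed above. The conditions for Eq.~(\ref{W}) hold throughout. The velocity is bounded independently of $h$, while $\varrho$ is of order $1/h$. So for any $g>0$ a small $h$ makes $g\varrho-v^2\ge1$. Equation (\ref{sub}) then controls $a$ and $\nabla a$, and hence $\nabla b$. Because $\langle i\rho u,w\rangle=\int\varrho b$, the Poincar\'e inequality on the collar gives (\ref{coer}).

We come to the handover. Denote the deformed collar by $D_+$, its weight by $\rho_+$, and their mirror images in the $y$ axis by $D_-$ and $\rho_-$. The two collars are adjacent along $I$. Take
\be
\rho=\tau_+\rho_++\tau_-\rho_-,\qquad \tau_++\tau_-=1,\qquad u(x,y)=u(-x,y),
\ee
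and raise $\tau_-$ from $0$ to $1$. The function $u$ is continuous across $I$, and it winds $-m$ times around $D_-$. With $W$ given by Eq.~(\ref{W}), it is a critical point on each collar separately, and Eq.~(\ref{sub}) still holds. However, the flow in a nearly empty collar is supersonic, $v^2>g\rho$, so a new estimate is needed. By symmetry we may assume $\tau_-\le\frac12\le\tau_+$.

Use $(\chi,n)$ as coordinates on both collars, and write $[\,\cdot\,]_\pm=Z^{-1}\int_{D_\pm}(\cdot)\,d\chi\,dn$. The area element is $k\,d\chi\,dn$, so
\be
\int\rho_\pm|\nabla a|^2=[a_\chi^2+k^2a_n^2]_\pm,\qquad
\int\rho_\pm v^2a^2=[a^2]_\pm,\qquad
\int\rho_\pm^2a^2=\frac{[k^3a^2]_\pm}{Z}.
\ee
At fixed $n$, the part of $D_-$ that does not run along $I$ is an interval of length $\frac14$ in $\chi$. On it we use $a(\chi)^2\le2a(\chi+\frac14)^2+\frac12\int_\chi^{\chi+1/4}a_\chi^2$, where the shifted point lies in the part along $I$. Integration gives
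\be
\oint a^2\,d\chi\le3\int_Ia^2\,d\chi+\frac18\oint a_\chi^2\,d\chi .
\ee
Along $I$, a point of $D_-$ is joined to its mirror image in $D_+$ by a horizontal segment shorter than $2h$. The values $a_\mp$ at these two points therefore obey
\be
a_-^2\le2a_+^2+4h\int_0^h\big[(\partial_na_+)^2+(\partial_na_-)^2\big]\,dn .
\ee
Combining the last two inequalities,
\be\label{key}
[a^2]_-\le6\,[a^2]_++\tfrac18[a_\chi^2]_-+12h^2\big([a_n^2]_++[a_n^2]_-\big).
\ee
Multiplying by $3\tau_-$ and using $\tau_-\le\tau_+$, we obtain
\be
3\sum_\pm\tau_\pm[a^2]_\pm\le21\,\tau_+[a^2]_++\sum_\pm\tau_\pm\big[\tfrac38a_\chi^2+36h^2a_n^2\big]_\pm .
\ee
Choose $h$ so small that $k\ge12h$ and $gk^3\ge21Z$ everywhere. The first term on the right is then at most the interaction term $2g\tau_+^2[k^3a^2]_+/Z$ of Eq.~(\ref{sub}). Consequently
\be\label{hand}
Q\ge\sum_\pm\tau_\pm\big[\tfrac18a_\chi^2+\tfrac14k^2a_n^2+a^2\big]_\pm+\frac12\int\rho\,|\nabla b+2a\vec v|^2 .
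\ee
This controls $a$, $\nabla a$ and $\nabla b$ uniformly in $\tau_-$. Next apply (\ref{key}) to $b$ minus its mean over $D_+$, and use the Poincar\'e inequality on $D_+$. This gives $\int\rho b^2\le C\int\rho|\nabla b|^2+(\int\rho b)^2$, and (\ref{coer}) follows. The full ring thus stabilizes the supersonic one, because the only stretch that they do not share carries a small phase drop.

Once $\tau_-=1$, we run the mirror image of the deformation backwards. The path ends on the unit circle with $u=(-1)^me^{-im\theta}$. We parametrize the whole path by $s\in[0,1]$ and keep $h$ fixed from here on.

To pass from sharp-edged collars to real potentials we need a persistence statement. {\it Let ${\cal F}$ be a smooth phase-invariant functional and $M$ a non-negative Hermitian form on a Hilbert space. Let $\hat u$ be a vector and $\Lambda$ a real-linear functional with $\Lambda(\hat u)=0$ and $\Lambda(i\hat u)=1$. Assume that the norms of $\hat u$, $\Lambda$ and $M$, and of ${\cal F}''$ and ${\cal F}'''$ on the unit ball about $\hat u$, are at most $C$. Assume also that $\frac12{\cal F}''(\hat u)(w,w)+\Lambda(w)^2\ge\|w\|^2/C$. If $\epsilon=\|{\cal F}'(\hat u)\|+|M(\hat u)-1|$ is small enough in terms of $C$, then
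\be\label{pers}
{\cal F}'(u)=\nu M'(u),\qquad M(u)=1,\qquad\Lambda(u)=0
\ee
has exactly one solution $(u,\nu)$ in a neighborhood of $(\hat u,0)$ whose size depends only on $C$. The solution is $O(\epsilon)$ from $(\hat u,0)$ and depends continuously on the data. The Hessian of ${\cal F}-\nu M$ at $u$ is non-negative and vanishes only along $iu$.}

Indeed, for small $\nu$ the functional ${\cal G}={\cal F}-\nu M+\Lambda^2$ is uniformly convex on a fixed ball about $\hat u$. It has one critical point $u(\nu)$ there, at distance $O(\epsilon+|\nu|)$ from $\hat u$. Differentiating $\cal G$ along $iu$ gives $\Lambda(u)\Lambda(iu)=0$, so $\Lambda(u)=0$. The derivative $dM(u(\nu))/d\nu=M'({\cal G}'')^{-1}M'$ is bounded below by a positive constant, since $M'(u)u=2M(u)$ is close to $2$. Exactly one small $\nu$, of size $O(\epsilon)$, therefore gives $M=1$. The Hessian of ${\cal F}-\nu M$ annihilates $iu$ and is coercive on the complementary hyperplane $\Lambda=0$. Continuity follows from the implicit function theorem and uniqueness.

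We apply this after filling the plane with a small weight. First extend $u_s$ to compactly supported, uniformly Lipschitz functions $\hat u_s$, continuous in $s$ in $H^1$. For one collar, continue $u_s$ as a constant along the normals and cut it off in $n$. During the handover use $\hat u(-|x|,y)$. At $\tau_-=0$ and $\tau_-=1$ we pause to interpolate linearly between the two extensions, which agree where $\rho>0$.

For small $\delta>0$, continue each collar weight by its formula (\ref{collar}). Multiply it by a smooth cutoff in $n$ that equals $1$ on $[0,h]$ and vanishes outside $(-\delta^4,h+\delta^4)$. Add the constant $\delta$ to the total. The result is a smooth weight $\tilde\rho=\rho+p$, where $p-\delta$ is non-negative, bounded, and supported on an area $O(\delta^4)$. With $\tilde\omega=\omega+\delta$ and $\gamma=(1-\Omega^2)/(2\Omega^2)$, put
\be\label{Ft}
\tilde{\cal F}(u)=\int\Big\{\frac{\tilde\rho}2|D_{\tilde\omega}u|^2+\big[\rho W+p\,(1+\gamma\tilde\omega^2r^2)\big]|u|^2+\frac g2\tilde\rho^2|u|^4\Big\}.
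\ee
Take $M(u)=\int\tilde\rho|u|^2$, $\Lambda(w)=\langle i\rho\hat u,w\rangle$, and the norm
\be
\|w\|_\delta^2=\int\tilde\rho\,\big[|D_{\tilde\omega}w|^2+(1+\gamma\tilde\omega^2r^2)|w|^2\big].
\ee

The hypotheses of (\ref{pers}) hold uniformly in $s$ and $\delta$. Replacing $\omega$ by $\tilde\omega$ in the terms with $\rho$ costs $O(\delta)$. The new quadratic terms are coercive in the weight $p$, and the extra quartic term is convex. So (\ref{coer}) gives the required lower bound on the Hessian. On the support of $\hat u$ we have $\int p=O(\delta)$, so the Cauchy-Schwarz inequality gives $\epsilon=O(\delta^{1/2})$. The upper bounds on the derivatives follow from
\be\label{L4}
\int\tilde\rho^2|w|^4\le3\int\big[\rho^2+\delta^2+(p-\delta)^2\big]|w|^4\le C\|w\|_\delta^4 .
\ee
For the first term in the bracket, use the Sobolev inequality on each collar separately. For the other two, the diamagnetic inequality $|\nabla|w||\le|D_{\tilde\omega}w|$ shows that the squared $H^1$ norm of $|w|$ is at most $\|w\|_\delta^2/\delta$. This suffices because $H^1\subset L^4\cap L^8$ and $\|p-\delta\|_{L^4}^2=O(\delta^2)$.

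Fix a small $\delta$ and let $(u,\nu)$ be the resulting path of solutions. Set $\eta=\tilde\rho^{1/2}$. By Eq.~(\ref{fact}), $\tilde{\cal F}-\nu M$ is the Gross-Pitaevskii functional of $\eta u$ with kinetic term $\frac12|D_{\tilde\omega}(\eta u)|^2$ and potential
\be
\frac{\rho W+p\,(1+\gamma\tilde\omega^2r^2)}{\tilde\rho}+\frac{\nabla^2\eta}{2\eta}-\nu .
\ee
This potential equals $\gamma\tilde\omega^2r^2+1-\nu$ plus a bounded function with compact support. Now dilate by the factor $\ell=(\tilde\omega/\Omega)^{1/2}$, that is, put $\phi(\vec r)=\ell^{-1}(\eta u)(\vec r/\ell)$. In two dimensions this leaves $g$ unchanged. It turns $\tilde\omega$ into $\Omega$ and the quadratic potential into $(1-\Omega^2)r^2/2$. Since
\[
\langle\psi,H\psi\rangle=\int\Big\{\tfrac12|D_\Omega\psi|^2+\big[\tfrac12(1-\Omega^2)r^2+V\big]|\psi|^2\Big\},
\]
we have a continuous path of stable states of Eq.~(\ref{gp}) at the \emph{fixed} frequency $\Omega$. Changing $\omega$ has only meant changing the size of the rings. The potentials, which we call $V_s^0$, are continuous in $s$ in $L^2$. At both ends they are radial. There the uniqueness in (\ref{pers}) forces the states to keep the angular dependence of $\hat u$, that is, $L_z=0$ at $s=0$ and $L_z=-m$ at $s=1$.

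It remains to bring the potentials to the announced form. A potential that is small in $L^2$ is small as a quadratic form on $\Sigma$. By (\ref{pers}), we may therefore replace $V^0_s$ by any continuous path that is uniformly close to it in $L^2$. If the new end potentials are radial, the end states keep their angular momenta. The path $V_s^0-(1-s)V_0^0-sV_1^0$ vanishes at both ends, so we can take
\be\label{sum}
V^1_s=P^1_s(r)+\sum_{j=1}^Jc_j(s)S_j(x,y).
\ee
Here $P^1_s$ is smooth and compactly supported, and the $c_j$ are smooth and vanish near $s=0,1$. The $S_j$ may be drawn from any set whose span is dense in $L^2$.

For the version with beams, let $S_j$ be Gaussians of width $\sigma$. Their translates span a dense subspace, because the Fourier transform of a Gaussian has no zeros. To make all beams attractive, choose a smooth $c(s)\ge\max_j|c_j(s)|$ that vanishes near the ends. For each $j$, subtract $c(s)$ times the sum of the $N$ copies of $S_j$ rotated by multiples of $2\pi/N$, and add the angular average of the subtracted term to $P^1_s$. The net change contains only angular harmonics that are non-zero multiples of $N$, each multiplied by $N$. The harmonics of a Gaussian decay faster than any power, so this change tends to zero in $L^2$ as $N\to\infty$. No beam now has a positive coefficient.

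For the single rigid stirrer we use averaging of the Kapitza type \cite{kapitza}. Take smooth $S_j$ with compact supports that avoid the origin. Let $\zeta(r)$ be another such function, radial and equal to $1$ on all their supports. Let $\lambda(s)$ have the shape stated after Eq.~(\ref{V}), with $\lambda=1$ on the supports of the $c_j$. For small $d$ and large $q$ define
\be
B_j=\frac{c_j\zeta}{d}-d\,\lambda S_j,\qquad
\Phi=\frac{\sqrt2}{q}\sum_j\frac{B_j}{j}\sin(jqr),\qquad
V_s=P^1_s+\frac{\zeta^2}{2d^2}\sum_jc_j^2+\frac12\nabla^2\Phi .
\ee
The only non-radial part of $V_s$ is $\lambda(s)$ times a fixed function, so $V_s$ has the form (\ref{V}). Apply Eq.~(\ref{fact}) with $\eta=e^\Phi=1+O(1/q)$. The potential seen by $u=\psi/\eta$ is
\be\label{eff}
V_s-\frac{\nabla^2\eta}{2\eta}=P_s^1+\frac{\zeta^2}{2d^2}\sum_jc_j^2-\frac12|\nabla\Phi|^2 .
\ee
Up to $O(1/q)$, $|\nabla\Phi|^2$ equals $\sum_jB_j^2$ plus finitely many terms $\cos(lqr)$, $l\ge1$, with smooth coefficients. One integration by parts shows that these terms are $O(1/q)$ as forms on $\Sigma$. Expanding $B_j^2$, we find that (\ref{eff}) equals
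\be
V_s^1-\tfrac12d^2\lambda^2\sum_jS_j^2+O(1/q)
\ee
as a form, uniformly in $s$. Choosing first $d$ small and then $q$ large, we may apply (\ref{pers}) once more. At the ends $\Phi=0$, so the end states are unchanged. In both versions the potential is now smooth in $s$. By the implicit function theorem so is $\phi_s$, after a choice of phase.

The end states are easily identified. Let $V$ be radial and let $\phi$ be a stationary state with angular momentum $j$. The real radial operator $H-\mu+g|\phi|^2$ has simple eigenvalues, so the radial factor of $\phi$ can be taken real. If $\phi$ is stable, testing (\ref{Q}) with imaginary radial factors shows that this operator is non-negative at angular momentum $j$. Hence $\phi$ is its ground state and has no radial nodes. For normalized $\psi$ with the same angular momentum,
\be\label{id}
K(\psi)-K(\phi)=\langle\psi,(H-\mu+g|\phi|^2)\psi\rangle+\frac g2\int(|\psi|^2-|\phi|^2)^2 ,
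\ee
so $\phi$ is the unique minimizer of the energy at $L_z=j$, up to a phase. Conversely, for any smooth bounded radial $V$ such a minimizer exists and can be taken with a positive radial factor. It is then the ground state of its own radial operator, and by (\ref{Q}) it is stable against perturbations with $L_z=j$. Linear ramps of $P_0$ and $P_1$ therefore connect $\phi_0$ and $\phi_1$ to the ground state and to the centered vortex of the bare trap. They do so through smooth families that are stable at fixed angular momentum.

Next we show that the condensate follows these families. For a cubic repulsive nonlinearity in two dimensions, and a smooth potential with bounded spatial derivatives of order two and higher, the evolution is globally well posed in $\Sigma$ \cite{carles}. This covers Eq.~(\ref{gp}) written in the laboratory frame. We also use the usual balance law, by which the energy in the rotating frame changes at the rate $\int\partial_tV|\psi|^2$. Bachmann and Schraven \cite{bs} proved an adiabatic theorem for real ground states by means of a corrected energy. We need an argument of the same type for complex metastable states, and give it in full.

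Let a dot denote $d/ds$ with $s=t/T$. As long as $\psi$ is close to $\phi=\phi_s$ up to a phase, write
\be
\psi=e^{i\alpha-i\int\mu\,dt}(\phi+w),\qquad\langle i\phi,w\rangle=0 .
\ee
Let $\cal L$ be the symmetric real-linear operator with $Q(w)=\langle w,{\cal L}w\rangle$. In the dual of $\Sigma$, Eq.~(\ref{gp}) reads
\be\label{w}
T^{-1}\big[i\dot\phi+i\dot w-\dot\alpha(\phi+w)\big]={\cal L}w+O(\|w\|^2).
\ee
Pairing with $\phi$ and using $\langle\phi,i\dot w\rangle=\langle i\dot\phi,w\rangle$ gives $\dot\alpha/T=O(T^{-1}+\|w\|)$. Pairing with $\dot\phi$ and using $\langle\dot\phi,\phi\rangle=\langle\dot\phi,i\dot\phi\rangle=0$ then gives
\be\label{pair}
\langle\dot\phi,{\cal L}w\rangle=\frac1T\frac d{ds}\langle\dot\phi,iw\rangle+O(T^{-2}+\|w\|^2).
\ee
By stability, the excess energy $X=K(\phi+w)-K(\phi)$ is comparable to $\|w\|^2$ for small $w$. Differentiating the stationary equation gives ${\cal L}\dot\phi=-(\dot V-\dot\mu)\phi$. The balance law therefore yields
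\be\label{X}
\dot X=\int(\dot V-\dot\mu)\big(|\phi+w|^2-|\phi|^2\big)=-2\langle\dot\phi,{\cal L}w\rangle+O(\|w\|^2).
\ee
For a large constant $C_1$, the quantity
\be
Y=X+\frac2T\langle\dot\phi,iw\rangle+\frac{C_1}{T^2}
\ee
is comparable to $\|w\|^2+T^{-2}$. By Eqs.~(\ref{pair}) and (\ref{X}), $\dot Y\le CY$. Gronwall's inequality on $0\le s\le1$ gives
\be\label{adi}
\|w(s)\|\le C\big(\|w(0)\|+T^{-1}\big),
\ee
which also shows that $w$ remains small when $w(0)$ and $1/T$ are small.

The same proof works at fixed angular momentum when the potential is radial. Applying (\ref{adi}) to the ramp of $P_0$ and then to the stirring gives $\|w\|\le C/T$. If $P_1$ stays on, $X$ is conserved and this bound persists. Equation (\ref{main}) follows because $L_z\phi_1=-m\phi_1$ implies $\langle L_z\rangle+m=\langle w,(L_z+m)w\rangle$. If $P_1$ is switched off, the solution that starts exactly from $\phi_1$ keeps $L_z=-m$, and it reaches the vortex of the bare trap within $C/T'$ by (\ref{adi}). Continuous dependence on the initial state at fixed $T'$ adds an error that vanishes as $T\to\infty$. This completes the proof.

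A few comments on the scope of the result are in order. The scheme needs no resonance and no precise timing. By (\ref{pers}) and (\ref{adi}) it tolerates small, slowly varying errors of the potential. On the other hand, it requires a shaped stirrer or several beams, together with an adjustable radial potential. It does not settle what the single spiralling beam of Ref.~\cite{dsz} can achieve at large $g$. The potentials constructed here have fine structure, and neither they nor the constants, which depend on $g$, $\Omega$ and $m$, have been optimized. Finally, once $P_1$ has been removed a multiply charged vortex may split, and we claim nothing about its later evolution.

In summary, slow stirring in one direction can give a trapped condensate any number of circulation quanta in the other direction, with a fidelity as close to one as desired. This holds for every repulsive coupling and every stirring frequency below the trap frequency. The repulsion that degrades diabatic counter-rotation supplies the metastability on which adiabatic counter-rotation depends.

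\end{document}
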